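\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Orthogonality of super-Jack polynomials]{A short proof of the orthogonality relations for super-Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halln\"as showed that the quantum integrals of the deformed rational Calogero--Moser--Sutherland system define a bilinear form for which the super-Jack polynomials in $n+m$ variables are orthogonal, and he computed their norms. We give a short proof of this theorem for all the parameter values it covers. The pairing with a Jack function of degree $d$ is a polynomial of degree at most $d$ in $\theta n-m$. Its top coefficient is the Jack scalar product, and each box of the diagram supplies one zero. The proof uses no non-symmetric Jack polynomials and no hypergeometric series, and it does not assume the undeformed case. We also give a brief derivation of the associated Lassalle--Nekrasov correspondence and its isometry property.
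\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Jack polynomials $P_\lambda$, which depend on a parameter $\theta$, are orthogonal in several different senses. Two of them, involving a scalar product $\langle\cdot,\cdot\rangle$ on power sums and an integral over a torus, are treated in Macdonald's book \cite{Mac95}. A third involves Dunkl's pairing \cite{Dun91}, in which one polynomial is evaluated on the Dunkl operators and applied to the other. The corresponding orthogonality relations were obtained by Baker and Forrester \cite{BF98} and R\"osler \cite{Ros98} in the framework of non-symmetric Jack polynomials.

On symmetric polynomials, Dunkl's pairing only involves the quantum integrals of the rational Calogero--Moser--Sutherland operator. This operator is the case $m=0$ of
\begin{equation}
\label{Lnm}
L_{n,m} = \sum_{i=1}^{n+m}\frac{1}{\kappa_i}\frac{\partial^2}{\partial x_i^2}+2\theta\sum_{i\neq j}\frac{\kappa_j}{x_i-x_j}\frac{\partial}{\partial x_i},\ \ \ 
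\kappa_i=\begin{cases}1, & i\leq n,\\ -1/\theta, & i>n.\end{cases}
\end{equation}
Deformations of this kind originate in work of Chalykh, Feigin and Veselov \cite{CFV98}, and Sergeev and Veselov \cite{SV04,SV15} proved their integrability for all $n$ and $m$. The role of the Jack polynomials is taken over by the super-Jack polynomials $SP_\lambda$ of Kerov, Okounkov and Olshanski \cite{KOO98}, whose orthogonality on a torus was established by Atai, Halln\"as and Langmann \cite{AHL19}.

Halln\"as \cite{Hal24} extended the third type of orthogonality to the deformed setting. Writing $L_p$ for the quantum integral of \eqref{Lnm} with leading symbol $p$, his main theorem \cite[Thm.~5.1]{Hal24} states that
\begin{equation}
\label{main}
\big(L_{SP_\mu}SP_\lambda\big)(0) = \delta_{\mu\lambda}\frac{(\theta n-m)_\lambda}{b_\lambda},
\end{equation}
where $1/b_\lambda=\langle P_\lambda,P_\lambda\rangle$ and
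\begin{equation}
\label{Pochh}
(t)_\lambda = \prod_{(i,j)\in\lambda}\big(t+(j-1)-\theta(i-1)\big)
\end{equation}
is the generalised Pochhammer symbol. His proof starts from Baker and Forrester's expansion of the Dunkl kernel in non-symmetric Jack polynomials. The kernel is symmetrised, lifted to infinitely many variables and specialised to a series in super-Jack polynomials. This series is shown to be a reproducing kernel, and the norms then follow from Stanley's specialisation formula.

In this paper, we prove \eqref{main} by counting zeros. Let $f$ be a symmetric function of degree $d=|\lambda|$, and pair the images of $f$ and $P_\lambda$ in $n+m$ variables. The result depends on $n$ and $m$ only through $t=\theta n-m$. It is a polynomial in $t$ of degree at most $d$, and the coefficient of $t^d$ is $\langle f,P_\lambda\rangle$. If $(i,j)$ is a box of $\lambda$, the image of $P_\lambda$ is zero for $(n,m)=(i-1,j-1)$. This gives $d$ zeros, so the polynomial equals $(t)_\lambda\langle f,P_\lambda\rangle$. Orthogonality and norms are thus obtained in a single step.

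The facts about Jack functions that we use are their orthogonality for $\langle\cdot,\cdot\rangle$ and the shapes occurring in the Pieri rules. We also use two lemmas of Sergeev and Veselov \cite{SV05,SV15}, whose short proofs are included. The commutativity of the quantum integrals, which the notation $L_p$ presupposes, is quoted from \cite{SV04,SV15}. No result of \cite{Hal24} is used.

The closest precursor of our argument is the end of Section 5 of \cite{Hal24}. There, the form is lifted to symmetric functions, its norms are derived from the hypergeometric series, and their zeros are seen to match the Jack functions that vanish in $n+m$ variables. We run this reasoning in the opposite direction. Recovering a Gram polynomial from its zeros and top coefficient is an old device, familiar from Shapovalov's determinant \cite{Sha72}. A relation between Dunkl's pairing and the non-symmetric analogue of $\langle\cdot,\cdot\rangle$, due to Dunkl, is reported in \cite[Section 3]{BF98}, and the behaviour of the pairing in high rank is analysed in detail by Yao \cite{Yao25}.

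The paper is organised as follows. Section \ref{Sec:Prel} fixes notation and contains the two lemmas just mentioned. In Section \ref{Sec:Form}, we define the bilinear form and check that the definition is unambiguous. The proof of \eqref{main} is given in Section \ref{Sec:Orth}. In Section \ref{Sec:LN}, which is not needed for \eqref{main}, we deduce the second theorem of \cite{Hal24}, on the Lassalle--Nekrasov correspondence.

\subsection*{Notation}
We call $\theta\in\mathbb{C}$ \emph{admissible} if it is neither zero nor a negative rational number. This is assumed throughout, and the dependence on $\theta$ is mostly suppressed. Macdonald's parameter is $\alpha=1/\theta$. A partition is identified with its diagram, and $(i,j)$ is the box in row $i$ and column $j$. The integers $n$ and $m$ are non-negative, and either or both may be zero.

\section{Preliminaries}
\label{Sec:Prel}
Everything in this section is known. We arrange it in the form needed in Section \ref{Sec:Orth}.

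\subsection{Jack symmetric functions}
Let $\Lambda=\mathbb{C}[p_1,p_2,\ldots]$ be the algebra of symmetric functions, graded by $\deg p_r=r$. It carries the bilinear form $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\theta^{-\ell(\lambda)}z_\lambda$, where $z_\lambda=\prod_i i^{m_i}m_i!$ and $m_i$ is the number of parts of $\lambda$ equal to $i$. The adjoint of multiplication by $p_r$ is
$$
p_r^\perp = \frac{r}{\theta}\frac{\partial}{\partial p_r}.
$$

We use the following properties of the monic Jack functions $P_\lambda$; see \cite{Sta89} or Sections 4, 6 and 10 of \cite[Chapter VI]{Mac95}. They form a homogeneous basis of $\Lambda$, and their coefficients in the power sums are rational functions of $\theta$ with no poles at admissible values. They satisfy
\begin{equation}
\label{JackOrth}
\langle P_\mu,P_\lambda\rangle = \frac{\delta_{\mu\lambda}}{b_\lambda},\ \ \ b_\lambda=\prod_{s\in\lambda}\frac{a(s)+\theta l(s)+\theta}{a(s)+\theta l(s)+1},
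\end{equation}
with $a(s)$ and $l(s)$ the arm and leg lengths of $s$. Equivalently,
\begin{equation}
\label{Cauchy}
\sum_\lambda b_\lambda P_\lambda\otimes P_\lambda = \exp\Bigg(\theta\sum_{r\geq 1}\frac{p_r\otimes p_r}{r}\Bigg).
\end{equation}
Finally, define $g_r,e_r\in\Lambda$ by
$$
\sum_{r\geq 0}g_ru^r=\exp\Bigg(\theta\sum_{r\geq 1}\frac{p_ru^r}{r}\Bigg),\ \ \ \sum_{r\geq 0}e_r(-u)^r=\exp\Bigg(-\sum_{r\geq 1}\frac{p_ru^r}{r}\Bigg).
$$
By the Pieri rules, $P_\lambda$ occurs in $g_rP_\nu$ only if $\lambda/\nu$ is a horizontal strip, and in $e_rP_\nu$ only if $\lambda/\nu$ is a vertical strip.

\subsection{Super-Jack polynomials}
With $\kappa_i$ as in \eqref{Lnm}, let $\varphi_{n,m}:\Lambda\to\mathbb{C}[x_1,\ldots,x_{n+m}]$ be the homomorphism given by
\begin{equation}
\label{phi}
\varphi_{n,m}(p_r) = p_{r,\theta} := \sum_{i=1}^{n+m}\kappa_ix_i^r.
\end{equation}
We denote its image by $\Lambda_{n,m}$. For admissible $\theta$, this is the algebra described by quasi-invariance conditions in \cite{SV04,SV05,Hal24}, where $x_{n+j}$ is written $y_j$. We shall not need that description. The super-Jack polynomials are
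$$
SP_\lambda=\varphi_{n,m}(P_\lambda)\ \ \ (\lambda\in H_{n,m}),
$$
where $H_{n,m}$ is the set of partitions not containing the box $(n+1,m+1)$. They span $\Lambda_{n,m}$ by the next lemma, which is one half of \cite[Thm.~2]{SV05}.

\begin{lemma}
\label{Lemma:Van}
If $(n+1,m+1)\in\lambda$, then $\varphi_{n,m}(P_\lambda)=0$.
\end{lemma}

\begin{proof}
Applying $\varphi_{n,m}$ to the first tensor factor in \eqref{Cauchy} gives
$$
\sum_\nu b_\nu\,\varphi_{n,m}(P_\nu)\otimes P_\nu = \prod_{i\leq n}\Bigg(\sum_{r\geq 0}x_i^r\otimes g_r\Bigg)\prod_{i>n}\Bigg(\sum_{r\geq 0}(-x_i)^r\otimes e_r\Bigg).
$$
By the Pieri rules, every $\nu$ occurring on the right can be built from the empty diagram by adding $m$ vertical strips and then $n$ horizontal strips. The vertical strips leave column $m+1$ empty, and each horizontal strip puts at most one box in it. Hence $\lambda$ does not occur.
\end{proof}

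\subsection{Deformed rational Calogero--Moser--Sutherland operators}
Put $\nabla_i=\kappa_i^{-1}\partial/\partial x_i$. Starting from $\partial_i^{(0)}=1$, define
\begin{equation}
\label{rec}
\partial_i^{(r)} = \nabla_i\partial_i^{(r-1)}+\theta\sum_{j\neq i}\frac{\kappa_j}{x_i-x_j}\big(\partial_i^{(r-1)}-\partial_j^{(r-1)}\big),\ \ \ 
L_{n,m}^{(r)} = \sum_{i=1}^{n+m}\kappa_i\partial_i^{(r)}
\end{equation}
for $r\geq 1$. Then $L_{n,m}^{(2)}=L_{n,m}$, and the operators $L^{(r)}_{n,m}$ commute pairwise; see \cite{SV04} and \cite[Thm.~3.3]{SV15}.

\subsection{Dunkl operator at infinity}
The following construction is taken from \cite{SV15}. Let $t$ and $z$ be indeterminates of degrees $0$ and $1$, and put $p_0=t/\theta$. We extend $\varphi_{n,m}$ to $\Lambda[t]$ by
$$
\varphi_{n,m}(t)=\theta n-m,
$$
so that \eqref{phi} also holds for $r=0$. Define $\Lambda[t]$-linear maps $\Delta$ and $E$ on $\Lambda[t][z]$ by
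$$
\Delta(z^a)=\sum_{b=0}^{a-1}p_bz^{a-1-b},\ \ \ E(z^a)=p_a\ \ \ (a\geq 0),
$$
and set
\begin{equation}
\label{D}
D = (1-\theta)\frac{\partial}{\partial z}+\sum_{s\geq 1}sz^{s-1}\frac{\partial}{\partial p_s}+\theta\Delta,\ \ \ L^{(r)}=ED^r\big|_{\Lambda[t]}\ \ (r\geq 1).
\end{equation}
The operator $L^{(r)}:\Lambda[t]\to\Lambda[t]$ is $\mathbb{C}[t]$-linear and lowers degrees by $r$. It does not involve $n$ or $m$. The next lemma is part of \cite[Thm.~3.3]{SV15}.

\begin{lemma}
\label{Lemma:Int}
For all $n$, $m$ and $r$, we have $L_{n,m}^{(r)}\circ\varphi_{n,m}=\varphi_{n,m}\circ L^{(r)}$.
\end{lemma}

\begin{proof}
For $F\in\Lambda[t][z]$, let $F_i$ be the result of applying $\varphi_{n,m}$ to its coefficients and setting $z=x_i$. We have
\begin{align*}
\nabla_iF_i &= \kappa_i^{-1}\Big(\frac{\partial F}{\partial z}\Big)_i+\Big(\sum_{s\geq 1}sz^{s-1}\frac{\partial F}{\partial p_s}\Big)_i,\\
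\sum_{j\neq i}\kappa_j\frac{F_i-F_j}{x_i-x_j} &= (\Delta F)_i-\kappa_i\Big(\frac{\partial F}{\partial z}\Big)_i.
\end{align*}
The first identity is the chain rule. It suffices to check the second for $F=z^a$, where it follows from $(x_i^a-x_j^a)/(x_i-x_j)=\sum_bx_j^bx_i^{a-1-b}$. Since $\kappa_i^{-1}-\theta\kappa_i=1-\theta$ for both values of $\kappa_i$, we obtain
$$
(DF)_i = \nabla_iF_i+\theta\sum_{j\neq i}\kappa_j\frac{F_i-F_j}{x_i-x_j}.
$$
This is the recursion \eqref{rec}, so $\partial_i^{(r)}\varphi_{n,m}(f)=(D^rf)_i$ for $f\in\Lambda[t]$ by induction on $r$. Now multiply by $\kappa_i$, sum over $i$ and use $\sum_i\kappa_iF_i=\varphi_{n,m}(EF)$.
\end{proof}

In particular, the operators $L^{(r)}_{n,m}$ preserve $\Lambda_{n,m}$.

\section{The bilinear form}
\label{Sec:Form}
For $f\in\Lambda$, let $\widehat f$ be the differential operator obtained by substituting $L_{n,m}^{(r)}$ for each $p_r$. Suppose that $f$ is homogeneous of degree $d$. By \eqref{rec}, the operator $\widehat f$ is homogeneous of degree $-d$, its coefficients are polynomials in the $(x_i-x_j)^{-1}$, and
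\begin{equation}
\label{symb}
\widehat f = \varphi_{n,m}(f)(\nabla_1,\ldots,\nabla_{n+m})+\text{terms of order less than }d.
\end{equation}
In \cite{Hal24}, the map $p\mapsto L_p$ is defined as the inverse of the Harish-Chandra homomorphism $\widehat f\mapsto\varphi_{n,m}(f)$, whose injectivity is deduced from the hypergeometric series. A classical argument on highest symbols of quantum integrals (cf.~\cite{OP83}) gives injectivity directly.

\begin{lemma}
\label{Lemma:HC}
If $f\in\Lambda$ and $\varphi_{n,m}(f)=0$, then $\widehat f=0$.
\end{lemma}

\begin{proof}
We may take $f$ homogeneous of degree $d$. Suppose that $\widehat f\neq 0$. By \eqref{symb}, it has order $e<d$. Its principal symbol $\sigma(x,v)$, with $v_i$ standing for $\nabla_i$, is homogeneous in $x$ of degree $e-d<0$. The terms of order $e+1$ in $[L_{n,m},\widehat f\,]=0$ give $\sum_iv_i\,\partial\sigma/\partial x_i=0$. Therefore, if both $x$ and $v$ have pairwise distinct coordinates, the rational function
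$$
\tau\mapsto\sigma(x+\tau v,v)=\tau^{e-d}\sigma(v+x/\tau,v)
$$
is constant. It tends to zero as $\tau\to\infty$, so $\sigma=0$, a contradiction.
\end{proof}

The following definition is thus unambiguous, and it agrees with \cite[Def.~4.1]{Hal24}.

\begin{definition}
For $p=\varphi_{n,m}(f)$ with $f\in\Lambda$, we put $L_p=\widehat f$ and
$$
(p,q)_{n,m}=(L_pq)(0)\ \ \ (q\in\Lambda_{n,m}).
$$
\end{definition}

Since $L_p$ lowers degrees by $\deg p$, homogeneous polynomials of different degrees are orthogonal.

\section{Orthogonality relations}
\label{Sec:Orth}
We begin with the highest power of $t$ in $L^{(r)}$.

\begin{lemma}
\label{Lemma:Top}
For $f\in\Lambda$, we have $L^{(r)}f=t^r\,p_r^\perp f+(\text{lower powers of }t)$.
\end{lemma}

\begin{proof}
The variable $t$ enters $D$ and $E$ only through $p_0=t/\theta$, so both are of degree one in $t$. The coefficient of $t$ in $D$ is the $\Lambda$-linear map $B$ with $B(1)=0$ and $B(z^a)=z^{a-1}$ for $a\geq 1$. The coefficient of $t$ in $E$ is $\theta^{-1}$ times evaluation at $z=0$. Moreover, $Df=\sum_ssz^{s-1}\partial f/\partial p_s$ is independent of $t$. Hence $L^{(r)}f=ED^{r-1}(Df)$ has degree at most $r$ in $t$, and the coefficient of $t^r$ is
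$$
\frac{1}{\theta}\big(B^{r-1}Df\big)\big|_{z=0}=\frac{r}{\theta}\frac{\partial f}{\partial p_r}.\qedhere
$$
\end{proof}

The main step is the following identity in $\mathbb{C}[t]$.

\begin{proposition}
\label{Prop:Key}
Let $\lambda$ be a partition of $d$, and let $r_1,\ldots,r_\ell$ be positive integers with sum $d$. Then
\begin{equation}
\label{key}
L^{(r_1)}\cdots L^{(r_\ell)}P_\lambda = (t)_\lambda\,\langle p_{r_1}\cdots p_{r_\ell},P_\lambda\rangle.
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side has degree zero in the grading of $\Lambda[t]$, so it is a polynomial $h(t)\in\mathbb{C}[t]$. By Lemma \ref{Lemma:Top}, its degree in $t$ is at most $d$, and the coefficient of $t^d$ is
$$
c:=p_{r_1}^\perp\cdots p_{r_\ell}^\perp P_\lambda=\langle p_{r_1}\cdots p_{r_\ell},P_\lambda\rangle.
$$
Let $(i,j)$ be a box of $\lambda$. Lemmas \ref{Lemma:Int} and \ref{Lemma:Van}, with $(n,m)=(i-1,j-1)$, give
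$$
h\big(\theta(i-1)-(j-1)\big)=\varphi_{i-1,j-1}(h)=L^{(r_1)}_{i-1,j-1}\cdots L^{(r_\ell)}_{i-1,j-1}\varphi_{i-1,j-1}(P_\lambda)=0.
$$
If $\theta\notin\mathbb{Q}$, the $d$ numbers $\theta(i-1)-(j-1)$ are distinct. They are all zeros of $h(t)-c\,(t)_\lambda$, which has degree less than $d$ and therefore vanishes. The coefficients on both sides of \eqref{key} are rational functions of $\theta$ with no poles at admissible values, so \eqref{key} holds for every admissible $\theta$.
\end{proof}

The orthogonality relations follow by specialising $t$.

\begin{theorem}
\label{Thm:Orth}
For every $\theta\in\mathbb{C}$ other than zero and the negative rational numbers, and all $\mu,\lambda\in H_{n,m}$, we have
$$
(SP_\mu,SP_\lambda)_{n,m}=\delta_{\mu\lambda}\frac{(\theta n-m)_\lambda}{b_\lambda}.
$$
\end{theorem}

\begin{proof}
Both sides vanish if $|\mu|\neq|\lambda|$. Otherwise, apply $\varphi_{n,m}$ to \eqref{key}. By Lemma \ref{Lemma:Int} and linearity, we get
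$$
\big(\varphi_{n,m}(f),SP_\lambda\big)_{n,m}=(\theta n-m)_\lambda\,\langle f,P_\lambda\rangle
$$
for all $f\in\Lambda$ homogeneous of degree $|\lambda|$. Take $f=P_\mu$ and use \eqref{JackOrth}.
\end{proof}

\begin{remark}
For $m=0$, this is the orthogonality of the Jack polynomials with respect to Dunkl's pairing. Even then the deformed operators are used in the proof: they provide the zeros that come from boxes outside the first column.
\end{remark}

\begin{remark}
The proof of Prop.~\ref{Prop:Key} uses no commutativity, and in fact yields it. Let $G$ be the $\mathbb{C}[t]$-linear map with $GP_\lambda=(t)_\lambda P_\lambda$. Applying \eqref{key} to products with and without a last factor $L^{(r)}$ gives $\langle p_\mu,GL^{(r)}f\rangle=\langle p_\mu p_r,Gf\rangle$ for all $\mu$ and $f$. Thus $GL^{(r)}=p_r^\perp G$, and the $L^{(r)}$ commute because $G$ is injective. Related descriptions of the rational integrals occur in the literature on $W$-representations of matrix models; see e.g.~\cite{MM23}.
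\end{remark}

\section{Lassalle--Nekrasov correspondence}
\label{Sec:LN}
In this section, we fix $n$ and $m$ and abbreviate $L=L_{n,m}$, $\rho=p_{2,\theta}$ and $(\cdot,\cdot)=(\cdot,\cdot)_{n,m}$. Since $L$ lowers degrees, $e^{\pm L/2}$ act on each element of $\Lambda_{n,m}$ by finite sums.

The deformed trigonometric integrals $\mathcal{L}^{(r)}$ are defined by \eqref{rec}, with $\nabla_i$ replaced by $x_i\nabla_i$ and $1/(x_i-x_j)$ by $(x_i+x_j)/(2(x_i-x_j))$. They are differential operators of order $r$, and the super-Jack polynomials are their joint eigenfunctions \cite{SV04,SV05}. The rational harmonic integrals are
$$
\mathscr{L}^{(r)}=\sum_{k=0}^r\frac{(-1)^k}{2^kk!}\ad_L^k\mathcal{L}^{(r)}.
$$

For $\mathrm{Re}\,\theta<0$, we also consider
$$
I(f)=\int_{\mathbb{R}^{n+m}+\mathrm{i}\xi}f\,W\,dx,\ \ \ W=e^{-\rho/2}\prod_{i<j}(x_i-x_j)^{2\theta\kappa_i\kappa_j},
$$
where $\xi\in\mathbb{R}^{n+m}$ has pairwise distinct coordinates and the powers take their principal values. The contour stays at a positive distance from the singularities, and $W$ has Gaussian decay on it because $\mathrm{Re}\,\kappa_i>0$ for all $i$.

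The next theorem is \cite[Thm.~6.3]{Hal24}. Its first part goes back to Feigin, Halln\"as and Veselov \cite{FHV21}. Its second part is the deformed version of an identity of Macdonald \cite{Mac80} and Dunkl \cite{Dun91}.

\begin{theorem}
For admissible $\theta$, we have
\begin{equation}
\label{LN1}
e^{-L/2}\mathcal{L}^{(r)}=\mathscr{L}^{(r)}e^{-L/2}\ \ \text{on }\Lambda_{n,m}\ \ \ (r\geq 1).
\end{equation}
If, moreover, $\mathrm{Re}\,\theta<0$, then
\begin{equation}
\label{LN2}
I\big((e^{-L/2}p)(e^{-L/2}q)\big)=I(1)\,(p,q)\ \ \ (p,q\in\Lambda_{n,m}).
\end{equation}
\end{theorem}

\begin{proof}
By Thm.~\ref{Thm:Orth}, the form is symmetric and each $\mathcal{L}^{(r)}$ is self-adjoint. For $s\in\Lambda_{n,m}$, multiplication by $s$ is adjoint to $L_s$, because $L_{ps}=L_pL_s$. In particular, $L$ is adjoint to $\rho$. Hence, for any operator $A$ on $\Lambda_{n,m}$ with an adjoint $A^*$,
\begin{equation}
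\label{adj}
\big((\ad_L^kA)p,q\big)=(-1)^k\big(p,(\ad_\rho^kA^*)q\big).
\end{equation}

To prove \eqref{LN1}, suppose first that $\theta\notin\mathbb{Q}$. Then $(\theta n-m)_\lambda\neq 0$ for $\lambda\in H_{n,m}$, so the form is nondegenerate. As $\ad_\rho$ lowers the order of a differential operator, $\ad_\rho^{r+1}\mathcal{L}^{(r)}=0$. By \eqref{adj}, $\ad_L^{r+1}\mathcal{L}^{(r)}$ annihilates every $\varphi_{n,m}(p_\mu)$. This remains true for all admissible $\theta$ by continuity. The expansion of $e^{-L/2}\mathcal{L}^{(r)}e^{L/2}$ in iterated commutators therefore stops at $k=r$, which is \eqref{LN1}.

To prove \eqref{LN2}, let $\mathcal{E}=\sum_ix_i\partial/\partial x_i$. From \eqref{Lnm}, we find
$$
W\cdot(L-\mathcal{E})f=\sum_i\frac{\partial}{\partial x_i}\big(W\nabla_if\big),
$$
so that $I((L-\mathcal{E})f)=0$. Since $[\mathcal{E},L]=-2L$, we have $(\mathcal{E}-L)e^{-L/2}=e^{-L/2}\mathcal{E}$. It follows that $I(e^{-L/2}f)=0$ for $f$ homogeneous of positive degree, and hence
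$$
I(f)=I(1)\,(e^{L/2}f)(0)=I(1)\,(e^{L/2}f,1)\ \ \ (f\in\Lambda_{n,m}).
$$
Now let $s$ and $q$ be homogeneous of degrees $e\leq d$, respectively. Expanding $e^{L/2}se^{-L/2}$ in commutators and using \eqref{adj}, we obtain
$$
I\big(s\,e^{-L/2}q\big)=I(1)\sum_{k=0}^{e}\frac{(-1)^k}{2^kk!}\big(q,(\ad_\rho^kL_s)1\big),
$$
where the sum stops at $e$ because $L_s$ has order at most $e$. The polynomial $(\ad_\rho^kL_s)1$ is homogeneous of degree $2k-e$, so a term can be non-zero only if $k=e=d$. By \eqref{symb} and $[\nabla_i,\rho]=2x_i$, we have $(-1)^e\ad_\rho^eL_s=2^ee!\,s$. Thus
$$
I\big(s\,e^{-L/2}q\big)=I(1)\,(s,q),
$$
and by linearity this holds for all $s\in\Lambda_{n,m}$ of degree at most $d$.

Both sides of \eqref{LN2} are symmetric and bilinear, so we may assume that $p$ and $q$ are homogeneous with $\deg p\leq\deg q$. Take $s=e^{-L/2}p$. Then $s-p$ has lower degree than $q$, so $(s,q)=(p,q)$.
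\end{proof}

\begin{remark}
The constant $I(1)$ is the generalised Macdonald--Mehta integral evaluated in \cite[Prop.~6.1]{FHV13}, and it is non-zero for the values of $\theta$ in \eqref{LN2}. Dividing by it gives the isometry as stated in \cite{Hal24}. Taking $p=SP_\mu$ and $q=SP_\lambda$ then gives the orthogonality relations for the super-Hermite polynomials $e^{-L/2}SP_\lambda$, with the norms of Thm.~\ref{Thm:Orth}.
\end{remark}

\end{document}
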